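\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\spn}{\overline{\operatorname{span}}\,}

\begin{document}

\title[Riesz bases for unions of rectangles]{Riesz bases for unions of rectangles:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Kozma and Nitzan that finite unions of axis-parallel rectangles in $\R^d$ have Riesz bases of exponentials.
\end{abstract}
\maketitle

\section{Introduction}

A function on a cube can be expanded in an orthogonal series of exponentials. On other sets this is usually impossible, and one asks instead for a set of frequencies $\Sigma$ such that
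$e(\Sigma):=\{e^{2\pi i\langle\sigma,x\rangle}\}_{\sigma\in\Sigma}$
is a Riesz basis. The expansion is then still unique, and the norm of a function is comparable to the $\ell^2$ norm of its coefficients.

Such bases have been constructed for two intervals \cite{S95}, for finite unions of equal cubes \cite{M06}, for multi-tiles \cite{GL14}, and for centrally symmetric convex polytopes with centrally symmetric faces \cite{DL22}. They do not always exist \cite{KNO23}, and it was shown recently that the disk and the triangle have none \cite{OC26,W26}. Kozma and Nitzan proved the following theorem, first for $d=1$ in \cite{KN15} and then for all $d$ in \cite{KN16}.

\begin{theorem}\label{thm}
If $S\subset\R^d$ is a union of finitely many bounded axis-parallel rectangles, then $L^2(S)$ has a Riesz basis $e(\Sigma)$ with $\Sigma\subset\R^d$. When $S\subset[0,1]^d$ one can take $\Sigma\subset\Z^d$.
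\end{theorem}

The proof in \cite{KN16}, the only earlier one we know of, takes the theorem of \cite{KN15} as an input. It then establishes a stronger statement, on families of sets whose bases respect inclusion. The proof given here needs neither the input nor the stronger statement, and it treats $d=1$ like any other dimension.

From Kozma and Nitzan we keep two operations: folding a set along one coordinate, and building a basis from bases in fewer variables. They justify each operation by its own frame and Riesz sequence arguments. We deduce both from one lemma, which is proved by solving a triangular system of equations. For $S\subset X\times Y$ and $y\in Y$, call $S^y=\{x:(x,y)\in S\}$ the \emph{fibre} of $S$ at $y$. A system of functions is a Riesz basis \emph{over} a set $A$ if its restrictions to $A$ form a Riesz basis in $L^2(A)$.

\begin{lemma}\label{main}
Let $X$ and $Y$ be probability spaces, and let $S\subset X\times Y$ be a finite union of products of measurable sets. Let $Y_1,\dotsc,Y_L\subset Y$ be disjoint measurable sets, outside of which the fibres of $S$ are empty. Let
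$\emptyset=U_0\subset U_1\subset\dotsb\subset U_L$
be orthonormal systems in $L^2(X)$, and let $V_1,\dotsc,V_L$ be orthonormal systems in $L^2(Y)$. Suppose that for $n=1,\dotsc,L$,
\begin{enumerate}
\item[(a)] $U_n$ is a Riesz basis over $S^y$ for every $y\in Y_n$;
\item[(b)] $V_n$ is a Riesz basis over $Y_{\ge n}:=Y_n\cup\dotsb\cup Y_L$.
\end{enumerate}
Then
\[
W=\bigcup_{n=1}^L\{u(x)v(y):u\in U_n\setminus U_{n-1},\ v\in V_n\}
\]
is a Riesz basis over $S$.
\end{lemma}

This is modelled on \cite[Lemma 1]{KN16}, where the systems $V_n$ must be nested as well. That requirement is the reason for the stronger induction hypothesis of \cite{KN16}. Here the $V_n$ may be unrelated, so Theorem \ref{thm} can serve as its own induction hypothesis.

The rest of the proof examines a counterexample whose fibres have as few endpoints as possible. Folding cannot simplify such a set. By Parseval's identity, this forces each fibre to be empty, a full circle or a single arc. The arcs must moreover have the same length, and one more folding makes them short. For a short arc, a basis is obtained by rounding an orthogonal one. We compare the two proofs in more detail in \S\ref{sec:remarks}.

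\section{Preliminaries}

A \emph{Riesz basis} is the image of an orthonormal basis under an isomorphism of Hilbert spaces. All our systems are at most countable, and the empty system is a Riesz basis over a null set. Let $W$ be an orthonormal system in $L^2(\Omega)$ and let $A\subset\Omega$. Restriction to $A$ is a bounded operator, so the open mapping theorem gives the following criterion.
\begin{quote}
\emph{$W$ is a Riesz basis over $A$ if and only if every $f\in L^2(A)$ has exactly one extension $F\in\spn W$. In that case $\|F\|\le C\|f\|$, with $C$ independent of $f$.}
\end{quote}

We identify $[0,1)$ with $\T=\R/\Z$, and write $|A|$ for Lebesgue measure and $\{x\}$ for the fractional part. A set $S\subset\T^d$ is \emph{good} if $e(\Sigma)$ is a Riesz basis over $S$ for some $\Sigma\subset\Z^d$, and \emph{bad} otherwise. An \emph{arc} is the image in $\T$ of an interval $[a,b)$ with $0<b-a<1$.

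Short arcs are good by the stability theorem of Paley and Wiener, as noted in \cite[Claim 1]{KN15}. We include the argument of Duffin and Eachus \cite{DE42}.

\begin{lemma}\label{short}
Let $0<\beta\le\frac15$ and $\Lambda=\{\lfloor k/\beta\rfloor:k\in\Z\}$. Then $e(\Lambda)$ is a Riesz basis over every arc of length $\beta$.
\end{lemma}

\begin{proof}
A translation multiplies each exponential by a constant of modulus one, so we may work on $I=[-\beta/2,\beta/2)$. The operator $Tc=\beta^{-1/2}\sum_k c_ke^{2\pi ikx/\beta}$ is unitary from $\ell^2(\Z)$ onto $L^2(I)$. With $\delta_k=\lfloor k/\beta\rfloor-k/\beta$ we have
\[
T'c:=\beta^{-1/2}\sum_k c_ke^{2\pi i\lfloor k/\beta\rfloor x}
=\sum_{j=0}^\infty\frac{(2\pi ix)^j}{j!}\,T\big((\delta_k^jc_k)_k\big).
\]
Since $|\delta_k|\le1$ and $|2\pi x|\le\pi/5$ on $I$, we get $\|T'-T\|\le e^{\pi/5}-1<1$. Hence $T'$ is invertible.
\end{proof}

\section{Proof of the main lemma}

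The system $W$ is orthonormal in $L^2(X\times Y)$. Its closed span consists of the sums
\[
F(x,y)=\sum_{u\in U_L}u(x)g_u(y)
\]
in which $\sum_u\|g_u\|^2<\infty$ and $g_u\in\spn V_n$ for $u\in U_n\setminus U_{n-1}$. Given $f\in L^2(S)$, we must show that exactly one such $F$ equals $f$ on $S$.

Let $u\in U_n\setminus U_{n-1}$. By (b), the restrictions of $g_u$ to $Y_n,\dotsc,Y_L$ can be prescribed freely, and they determine $g_u$ on all of $Y$. Moreover $\|g_u\|\le C\|g_u\|_{L^2(Y_{\ge n})}$, with $C$ independent of $u$. So choosing $F$ is the same as choosing, independently, the $L$ vector-valued functions
\[
G_n=(g_u|_{Y_n})_{u\in U_n}\in L^2\big(Y_n;\ell^2(U_n)\big),\qquad n=1,\dotsc,L.
\]

For $y\in Y_n$ and $x\in S^y$, the equation $F=f$ reads
\begin{equation}\label{system}
\sum_{u\in U_n}u(x)g_u(y)=f(x,y)-\sum_{u\in U_L\setminus U_n}u(x)g_u(y).
\end{equation}
The left side involves only $G_n$. The right side is square integrable, and is determined by $f$ and $G_{n+1},\dotsc,G_L$. Once these are known, (a) shows that \eqref{system} has exactly one solution: for almost every $y\in Y_n$, the vector $G_n(y)$ is the sequence of coefficients of the right side in the basis $U_n$ of $L^2(S^y)$. This $G_n$ is measurable and square integrable, because $S$ has only finitely many different fibres, each occurring on a measurable set of $y$. Solving for $G_L,G_{L-1},\dotsc,G_1$ in turn, we obtain one and only one $F$. \qed

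\section{Folding}

Write the points of $\T^d$ as $(x,y)$, with $x\in\T$ and $y\in\T^{d-1}$. For a measurable $S\subset\T^d$ and an integer $N\ge1$, put
\[
\Phi_N(t,y)=\#\{x\in\T:Nx=t,\ (x,y)\in S\},\qquad S[N,n]=\{\Phi_N\ge n\}.
\]
We call the sets $S[N,1]\supset\dotsb\supset S[N,N]$ the \emph{layers} of the $N$-th folding of $S$. The next statement is the folding lemma of \cite{KN15,KN16}, which we obtain as a special case of Lemma \ref{main}.

\begin{lemma}\label{fold}
If for some $N$ all the layers $S[N,1],\dotsc,S[N,N]$ are good, then $S$ is good.
\end{lemma}

\begin{proof}
Let $e(\Sigma_n)$ be a Riesz basis over $S[N,n]$, with $\Sigma_n\subset\Z\times\Z^{d-1}$, and put
\begin{equation}\label{sigma}
\Sigma=\bigcup_{n=1}^N\{(Nk+n,\psi):(k,\psi)\in\Sigma_n\}.
\end{equation}
The substitution $x=(j+t)/N$ identifies $\T^d$ with $X\times Y$, where $X=\{0,\dotsc,N-1\}$ carries the uniform measure and $Y=[0,1)\times\T^{d-1}$. The exponential with frequency $(Nk+n,\psi)$ becomes
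\[
e^{2\pi inj/N}\cdot e^{2\pi int/N}e^{2\pi i(kt+\langle\psi,y\rangle)}.
\]
Thus $e(\Sigma)$ is the system $W$ of Lemma \ref{main} for $L=N$ and
\[
Y_n=\{\Phi_N=n\},\qquad U_n=\{e^{2\pi irj/N}\}_{r=1}^n,\qquad V_n=e^{2\pi int/N}e(\Sigma_n).
\]
The systems $U_n$ and $V_n$ are orthonormal. A fibre at a point of $Y_n$ has $n$ elements, so (a) is the invertibility of an $n\times n$ Vandermonde matrix with distinct nonzero nodes $e^{2\pi ij/N}$. Condition (b) holds because $Y_{\ge n}=S[N,n]$ and $|e^{2\pi int/N}|=1$.
\end{proof}

Folding acts on each fibre separately, so for the rest of this section we take $d=1$. Let $A\subset\T$ be a finite union of arcs, and let $p(A)$ be the number of its endpoints, that is, of jumps of $\one_A$. Then $p(A)=2$ exactly when $A$ is an arc. Also $p(A)=0$ exactly when $A$ is $\emptyset$ or $\T$, and we call these two sets \emph{trivial}. The layers of $A$ are again finite unions of arcs, and
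\begin{equation}\label{count}
\sum_{n=1}^N p(A[N,n])\le p(A).
\end{equation}
Indeed, a point where $\Phi_N$ jumps by $\pm h$ is an endpoint of exactly $h$ layers, and at least $h$ of its preimages under $x\mapsto Nx$ are endpoints of $A$. A change of variables also gives
\begin{equation}\label{fourier}
\int_\T\Phi_N=N|A|,\qquad \widehat{\Phi_N}(1)=N\,\widehat{\one_A}(N).
\end{equation}

\begin{lemma}\label{arc}
Let $A$ be a nontrivial finite union of arcs. If every folding of $A$ has at most one nontrivial layer, then $A$ is an arc.
\end{lemma}

\begin{proof}
For any measurable $B\subset\T$ there is a $\theta$ such that
\begin{equation}\label{cosine}
|\widehat{\one_B}(1)|=\int_B\cos2\pi(t-\theta)\,dt
\le\int_{-|B|/2}^{|B|/2}\cos2\pi t\,dt=\frac{\sin\pi|B|}{\pi}.
\end{equation}
The first integrand decreases strictly with the distance from $\theta$. So if $0<|B|<1$, equality holds only when $B$ is an arc, up to a null set.

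Let $\alpha=|A|$ and $N\ge1$. By assumption $\Phi_N=r+\one_B$ for some integer $r$ and some set $B$. By \eqref{fourier} we have $|B|=N\alpha-r$ and $\widehat{\one_B}(1)=N\widehat{\one_A}(N)$, so \eqref{cosine} yields
\[
|\widehat{\one_A}(N)|\le\frac{|\sin\pi N\alpha|}{\pi N}=|\widehat{\one_{[0,\alpha)}}(N)|.
\]
The inequality $|\widehat{\one_A}(N)|\le|\widehat{\one_{[0,\alpha)}}(N)|$ extends to $N<0$ by conjugation, and is clear for $N=0$. But $\one_A$ and $\one_{[0,\alpha)}$ have the same $L^2$ norm, so by Parseval's identity it is an equality for every $N$. For $N=1$ this says that $A$ gives equality in \eqref{cosine}.
\end{proof}

\section{Proof of Theorem \ref{thm}}\label{sec:proof}

After a translation and a dilation we may assume that $S\subset[0,1]^d$. Discarding a null set, we may take all rectangles to be products of intervals $[a,b)$. We have to show that every finite union of such rectangles in $\T^d$ is good. We use induction on $d$, starting from $d=0$, where $\T^0$ is a point and there is nothing to prove.

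Let $d\ge1$ and suppose that $S$ is bad. Cutting $\T^{d-1}$ by a suitable grid into disjoint rectangles $Q_1,\dotsc,Q_m$, we can write
\[
S=\bigcup_{i=1}^m A_i\times Q_i,
\]
where each $A_i$ is a finite union of arcs. Keep the $Q_i$ fixed, and among all bad sets of this form choose $S$ with $\sum_ip(A_i)$ minimal.

\subsection*{Step 1}
We show that the nontrivial $A_i$ are arcs of a common length. The layers $S[N,n]=\bigcup_iA_i[N,n]\times Q_i$ have the same form as $S$. By Lemma \ref{fold}, for every $N$ there is an index $n_N$ such that $S[N,n_N]$ is bad. Put $B_{i,N}=A_i[N,n_N]$. By \eqref{count} we have $p(B_{i,N})\le p(A_i)$, and minimality forces
\[
p(B_{i,N})=p(A_i)\qquad\text{for all $i$ and $N$}.
\]
By \eqref{count} again, all the other layers in the $N$-th folding of $A_i$ are trivial.

Suppose that $A_i$ is nontrivial. Then it is an arc by Lemma \ref{arc}, so $p(B_{i,N})=2$ and $B_{i,N}$ is an arc too. Since the layers decrease, those before $B_{i,N}$ equal $\T$ and those after it are empty. The first identity in \eqref{fourier} therefore becomes
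\begin{equation}\label{length}
N|A_i|=n_N-1+|B_{i,N}|,\qquad 0<|B_{i,N}|<1.
\end{equation}
Hence $|A_i|=\lim_{N\to\infty}n_N/N$, a number $\alpha$ which does not depend on $i$.

\subsection*{Step 2}
Fix $N\ge1$ with $\{N\alpha\}\le\frac15$; such an $N$ exists for every real $\alpha$. By \eqref{length}, all nontrivial fibres of the bad set $S'=S[N,n_N]$ are arcs of the same length $\beta=\{N\alpha\}\in(0,\frac15]$. (If every $A_i$ is trivial, take $S'=S$ and $\beta=\frac15$.)

Apply Lemma \ref{main} to $S'$, with $X=\T$, $Y=\T^{d-1}$ and $L=2$. Let $Y_1$ be the set where the fibre is an arc, and $Y_2$ the set where it is $\T$. Take $U_1=e(\Lambda)$ from Lemma \ref{short} and $U_2=e(\Z)$, so that (a) holds. The sets $Y_{\ge1}$ and $Y_{\ge2}$ are unions of some of the $Q_i$. By the induction hypothesis they have Riesz bases $V_1=e(\Psi_1)$ and $V_2=e(\Psi_2)$ with $\Psi_1,\Psi_2\subset\Z^{d-1}$, which gives (b). Hence the frequencies
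\begin{equation}\label{last}
(\Lambda\times\Psi_1)\cup\big((\Z\setminus\Lambda)\times\Psi_2\big)\subset\Z^d
\end{equation}
give a Riesz basis over $S'$. This is a contradiction, since $S'$ is bad. \qed

\section{Remarks on the proof}\label{sec:remarks}

Several ingredients are due to Kozma and Nitzan \cite{KN15,KN16}: the statement of Lemma \ref{fold} and its use of Vandermonde matrices, the shape of the system $W$, the plan of folding until the fibres are intervals, and the choice of $N$ with $\{N\alpha\}$ small. Lemma \ref{arc} does the work of their non-interlacing lemma \cite[Lemma 4]{KN15}, to which they devote a separate section. The numbers $2\pi iN\widehat{\one_A}(N)$ are exponential sums over the endpoints of $A$. As far as we recall, their argument also tests interlacing on such sums, so we claim only the shortcut through Parseval's identity. Block triangular operators are used to combine exponential bases by Lee and Walnut \cite{LW26}, in a different setting.

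The main savings come from two places. First, Lemma \ref{main} replaces all the frame and Riesz sequence estimates, as well as the passage to complements. Since it does not ask the $V_n$ to be nested, it also removes the need for coherent collections of bases and for the argument with permutations that maintains them. Second, in Step 1 the index $n_N$ is the same for all fibres, and this leaves only one length of arc. So we never construct nested bases for intervals of different lengths, and the only inclusion needed in Step 2 is $\Lambda\subset\Z$.

The stronger statement \cite[Theorem 3]{KN16} can nevertheless be read off from the same proof. It says that any finite list $S_1,\dotsc,S_q\subset\T^d$ of finite unions of rectangles has Riesz bases $e(\Sigma_a)$, $\Sigma_a\subset\Z^d$, such that $S_a\subset S_b$ implies $\Sigma_a\subset\Sigma_b$. Call such a list good. Inclusions pass to layers and are preserved by \eqref{sigma}, so Lemma \ref{fold} holds for lists. Now repeat \S\ref{sec:proof} with a grid common to all members of a bad list, minimizing the total number of endpoints. Step 1 is unchanged. In Step 2, the sets $Y_{\ge1}$ and $Y_{\ge2}$ are the sets where the fibre is nonempty and full, respectively, so they grow with $S'$. Applying the induction hypothesis to the list of all these sets makes \eqref{last} respect inclusion, and we reach the same contradiction.

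\end{document}
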